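\documentclass[runningheads,a4paper]{llncs}
\usepackage{amssymb,amsmath}
\usepackage[numbers,sort]{natbib}
\newcommand{\Rev}{\textrm{Rev}}
\newcommand{\Sym}{\textrm{Sym}}
\newcommand{\OPT}{\textrm{OPT-Rev}}
\newcommand{\Sur}{\textrm{OPT-Surplus}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Tight Symmetric Bounds For Asymmetric First-Price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Many markets run first-price auctions among bidders whose values have different distributions. The equilibria of these auctions rarely have a closed form, so their revenue is often compared with that of a symmetric market with the same distribution of the highest value. Cantillon conjectured that the symmetric market with the same number $N$ of bidders always earns at least as much. We disprove this for every $N\geq 2$, even for smooth MHR distributions arbitrarily close to uniform, and we find the bounds that do hold. For arbitrary independent values, every equilibrium earns at most as much as the symmetric market with \emph{infinitely many} bidders. If each distribution is shared by at least $k$ bidders, every equilibrium earns at least as much as the symmetric market with $k$ bidders. Both bounds are tight, and the largest relative gain from asymmetry is $\Theta(1/N)$. The lower bound also gives revenue guarantees that need no reserve price. With two bidders per regular distribution, the auction earns a $0.439$ fraction of the optimal revenue. The earlier guarantee was below $0.317$ for every $k$, and no guarantee can reach $0.465$. For MHR distributions we determine the exact worst-case ratio of revenue to surplus for every $k$.
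\end{abstract}

\section{Introduction}
\label{sec:intro}

Advertising exchanges and timber agencies commonly sell by sealed bids and charge the winner her bid. Their bidders are seldom alike: a national retailer competes with a local shop, and a large mill with a small logger. Does such asymmetry always cost the seller money? How much can it cost, if the seller knows nothing about the bidders and sets no reserve price? We study both questions in the independent private values model, with guarantees that hold in every Bayes-Nash equilibrium.

To isolate the effect of asymmetry one has to keep the available surplus fixed. Suppose the $N$ bidders have value distributions $F_1,\ldots,F_N$, so that the highest value has CDF $Z=\prod_iF_i$. A market with $k$ i.i.d.\ bidders drawn from $Z^{1/k}$ has the same highest value in distribution. We call it the \emph{$k$-bidder benchmark} and write $\Sym_k$ for its revenue. \citet{Can08} introduced the benchmark with $k=N$ and proved that an asymmetric second-price auction never earns more than $\Sym_N$. She proved the same for the first-price auction on several families of distributions, and conjectured that it holds in general. We know of no earlier proof or counterexample.

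We settle this conjecture in the negative, and we identify the correct ceiling. First-price revenue never exceeds $\Sym_\infty=\lim_k\Sym_k$, whatever the distributions. So asymmetry can raise revenue, but by a factor of at most $N/(N-1)$, and a gain of order $1/N$ does occur. The failure of the conjecture needs no irregular distributions. It already appears in arbitrarily small smooth perturbations of the uniform distribution.

There is no floor without some competition, since one strong bidder can win almost for free. Following \citet{HHT14}, we say a market has \emph{$k$-duplicates} if each bidder's distribution is shared by at least $k$ bidders. We show that such a market earns at least $\Sym_k$ in every equilibrium. This reduces revenue guarantees for the first-price auction to inequalities about distributions. For regular distributions we obtain a $0.439$ fraction of the optimal revenue, within $6\%$ of the best possible constant. We do not determine that constant exactly. For MHR distributions we obtain the exact guarantee against the surplus.

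Our method has a parallel in the analysis of intermediaries' fees by \citet{NYK14}, whose mechanisms are also not truthful. They read the seller's equilibrium markup as an inverse hazard rate. This lets them express revenue and its benchmarks through one cumulative hazard function, which they compare by convexity with that of a generalized Pareto distribution. In a first-price auction, a bidder's markdown is likewise the inverse of a (reverse) hazard rate, that of the highest rival bid. Cumulative hazard rates add across bidders. Hence each bidder faces a fraction between $1-1/k$ and $1$ of the hazard rate of the winning bid. We compare the real bidders with two imaginary ones who face exactly these fractions, and so we never have to solve for the equilibrium. A convexity comparison like theirs then turns the floor into approximation ratios.

\subsection{Related Work}
\citet{MR00} showed that with asymmetric bidders, either the first-price or the second-price auction may earn more. \citet{Leb99,Leb06} characterized the equilibrium for smooth distributions and gave conditions for its uniqueness. \citet{FGS04} expanded revenue around a symmetric market, and showed that small asymmetries leave revenue equivalence intact to first order. Our smooth counterexample is a second-order effect of this kind.

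\citet{HR09} extended the theorem of \citet{BK96} to non-identical regular bidders: if every bidder is duplicated, the second-price auction earns half of the optimal revenue of the original market. \citet{FLR19} and \citet{FJ24} continued this line for the second-price auction.

\citet{HHT14} gave the first-price counterpart, which is the closest work to our second result. With regular distributions and $k$-duplicates, they showed that every equilibrium earns a $\frac{k-1}{k}\cdot\frac{e-1}{2e}$ fraction of the optimal revenue of the whole market. This is below $0.317$ for every $k$.

\citet{JL23} determined the price of anarchy of the first-price auction for welfare. They used a pseudo bidder who faces the entire winning bid, which is our imaginary bidder with fraction $1$. Lemma~\ref{lem:convex} is a form of their monotonicity of bid-to-value mappings. Building value distributions from bid distributions, as in our examples, goes back to \citet{GPV00}.

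\section{Preliminaries}
We consider one item sold to $N\geq2$ risk-neutral bidders. Their values $v_i\geq 0$ are independent and have finite means, and the distributions are common knowledge among the bidders.

\subsection{Setting, notation, and solution concept}
Bidder $i$ has value CDF $F_i$, and $Z\triangleq\prod_iF_i$. Atoms and different supports are allowed. Each bidder submits a bid $b_i\geq0$, and a highest bidder wins and pays her bid. Ties are broken by any rule, possibly random, that depends only on the bids. A \emph{BNE} is a profile of possibly mixed strategies in which each bid is almost surely a best response.

Given a BNE, let $G_i$ be the CDF of $b_i$, and let
\[
B\triangleq\prod_jG_j,\qquad B_{-i}\triangleq\prod_{j\neq i}G_j,\qquad \gamma\triangleq\inf\{b:B(b)>0\}.
\]
The winning bid has quantile function $\beta(z)\triangleq\inf\{b:B(b)\geq z\}$, and the revenue is $\Rev=\int_0^1\beta(z)dz$. The maximum surplus is $\Sur\triangleq\E\{\max_iv_i\}$.

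A distribution $F$ is \emph{regular} if its revenue curve $R(q)\triangleq qF^{-1}(1-q)$ is concave. The \emph{virtual value} $\phi$ is $R'(q)$ at the bidder's quantile $q$, which is uniform on $[0,1]$. For regular bidders, the optimal auction earns $\OPT=\E\{\max(0,\phi_1,\ldots,\phi_N)\}$~\cite{Mye81}. A distribution is \emph{MHR} if its cumulative hazard rate $H\triangleq-\ln(1-F)$ is convex and $H(0)=0$.

\subsection{Characterization of the symmetric benchmarks}
By revenue equivalence, the symmetric equilibrium of the $k$-bidder benchmark earns the expected second-highest value. We take this as the definition.
\begin{definition}
For $k\in\{2,3,\ldots,\infty\}$, let $\Sym_k\triangleq\int_0^\infty\Psi_k(Z(y))dy$, where
\[
\Psi_k(z)\triangleq1-kz^{1-1/k}+(k-1)z,\qquad \Psi_\infty(z)\triangleq1-z+z\ln z .
\]
With $\kappa=1-1/k$, let $\beta_k(z)\triangleq\int_0^\infty\big(1-(Z(y)/z)^{\kappa}\big)_+dy$.
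\end{definition}

\begin{lemma}
\label{lem:sym}
We have $\int_0^1\beta_k(z)dz=\Sym_k$. Moreover, $\Sym_k$ increases to $\Sym_\infty$, and $\Sym_k\geq(1-1/k)\Sym_\infty$.
\end{lemma}
\begin{proof}
The first claim follows from $\int_x^1(1-(x/z)^\kappa)dz=\Psi_k(x)$. For the others, write $z=e^{-\tau}$. Then $\Psi_k=1-e^{-\tau}(1+k(e^{\tau/k}-1))$, and $k(e^{\tau/k}-1)$ decreases to $\tau$. Also $\Psi_k$ and $\Psi_\infty$ vanish at $\tau=0$, and
\[
\tfrac{d}{d\tau}\Psi_k=(k-1)e^{-\tau}(e^{\tau/k}-1)\geq\kappa\tau e^{-\tau}=\kappa\tfrac{d}{d\tau}\Psi_\infty .\tag*{\qed}
\]
\end{proof}

\section{Background results}
This section collects the structure of equilibria that we need. Versions of the three lemmas appear in \cite{Leb99,CH13,JL23}. We prove them in our generality in Appendix~\ref{app:structure}.

\subsection{Structure of BNE bids}
\begin{lemma}
\label{lem:basic}
Every BNE has the following properties.
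\begin{enumerate}
\item[(a)] $Z=0$ on $[0,\gamma)$. Almost surely, $v_i\leq\gamma$ implies $b_i\leq\gamma$. Almost surely, $v_i>\gamma$ implies that $\gamma\leq b_i<v_i$, that $B(b_i)>0$, and that $b_i$ maximizes $(v_i-b)B_{-i}(b)$ over $b\geq 0$.
\item[(b)] For almost every $q\in(F_i(\gamma),1)$, the $q$-quantiles of $F_i$ and $G_i$ form a value and a bid as in the last sentence of (a).
\item[(c)] No $G_i$ has an atom above $\gamma$. At most one bidder has $\Pr\{b_i=\gamma<v_i\}>0$.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lem:twins}
If $F_i=F_j$, then $G_i=G_j$ on $[\gamma,\infty)$ in every BNE.
\end{lemma}

\begin{lemma}
\label{lem:convex}
In every BNE, the function $z\mapsto z\beta(z)$ is convex on $[B(\gamma),1)$.
\end{lemma}

\subsection{Imaginary bidders}
For $\kappa\in(0,1]$, imagine a bidder who wins with probability $B(b)^\kappa$ when she bids $b$. She faces a $\kappa$ fraction of the cumulative hazard rate $-\ln B$. With value $y$, her utility is
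\[
U_\kappa(y)\triangleq\max_{b\geq0}\;(y-b)B(b)^\kappa .
\]
This is $0$ for $y\leq\gamma$. For $y>\gamma$ it is positive, and it is attained at some $b^*(y)\in[\gamma,y)$ because $B$ is continuous on $[\gamma,\infty)$. The function $U_\kappa$ is convex and has subgradient $B(b^*(y))^\kappa$ at $y$. Hence, for $y>\gamma$,
\begin{equation}
\label{eq:envelope}
U_\kappa(y)=\int_\gamma^yB(b^*(x))^\kappa dx .
\end{equation}

\section{Main results}
We have three main results. The first places every asymmetric market between two symmetric ones.
\begin{quote}
\textbf{Main Result 1}~\emph{Every BNE earns at most $\Sym_\infty$. With $k$-duplicates, every BNE earns at least $\Sym_k$. Both bounds are tight.}
\end{quote}
The second compares the floor with the usual benchmarks, under the usual assumptions on the distributions.
\begin{quote}
\textbf{Main Result 2}~\emph{With $k$-duplicates for any $k\geq2$, every BNE earns at least $0.439\cdot\OPT$ if the distributions are regular. If they are MHR, it earns a $1-1/(1+\frac12+\cdots+\frac1k)$ fraction of the maximum surplus, and this fraction is tight.}
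\end{quote}
The third shows that the ceiling cannot be lowered to the one Cantillon conjectured.
\begin{quote}
\textbf{Main Result 3}~\emph{For every $N\geq2$, there are smooth MHR distributions on $[0,1]$ for which $\Rev>\Sym_N$. Over all markets with $N$ bidders, the supremum of $\Rev/\Sym_N$ is $1+\Theta(1/N)$.}
\end{quote}
We prove the first result in Section~\ref{sec:general}, the second in Sections~\ref{sec:regular} and~\ref{sec:mhr}, and the third in Section~\ref{sec:counter}.

\subsection{Bounds for arbitrary distributions}
\label{sec:general}
The intuition is as follows. A real bidder does not compete against her own bid, so raising it helps her less than it helps the imaginary bidder with $\kappa=1$. She therefore bids less than that bidder would. With $k$-duplicates she accounts for at most a $1/k$ share of the hazard rate, so she bids more than the imaginary bidder with $\kappa=1-1/k$. Each comparison bounds the integrand in \eqref{eq:envelope} in terms of $Z$.

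\begin{theorem}
\label{thm:sandwich}
Consider any BNE and any $z\in(0,1)$.
\begin{enumerate}
\item[(a)] We have $\beta(z)\leq\beta_\infty(z)$. Hence $\Rev\leq\Sym_\infty\leq\frac{N}{N-1}\Sym_N$.
\item[(b)] If the market has $k$-duplicates, $k\geq 2$, then $\beta(z)\geq\beta_k(z)$. Hence $\Rev\geq\Sym_k$.
\end{enumerate}
\end{theorem}
\begin{proof}
The statements about revenue follow from those about $\beta$ by Lemma~\ref{lem:sym}.

To prove (a), take $\kappa=1$, fix $y>\gamma$, and let $b^*=b^*(y)$. We claim that values $v<y$ do not bid above $b^*$. This is clear for $v\leq\gamma$. Suppose bidder $i$ with value $v\in(\gamma,y)$ bids $b>b^*$. Then $(v-b)B_{-i}(b)\geq(v-b^*)B_{-i}(b^*)$. Multiplying by $G_i(b)\geq G_i(b^*)$ gives
\[
(v-b)B(b)\geq(v-b^*)B(b^*)>0 ,
\]
and in particular $B(b)>B(b^*)$. Adding $(y-v)B(b)>(y-v)B(b^*)$ contradicts the choice of $b^*$. So $B(b^*(y))\geq\Pr\{\max_iv_i<y\}$. By \eqref{eq:envelope} and Lemma~\ref{lem:basic}(a), $U_1(y)\geq\int_0^yZ(x)dx$ for all $y\geq 0$.

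If $z\leq B(\gamma)$, then $\beta(z)=\gamma\leq\beta_\infty(z)$ because $Z=0$ on $[0,\gamma)$. Otherwise, by Lemma~\ref{lem:convex}, the function $z\beta(z)$ has a subgradient $y\geq\beta(z)$ at $z$. This means $(y-\beta(z))z\geq(y-\beta(z'))z'$ for all $z'\in[B(\gamma),1)$. Since $b\geq\beta(B(b))$, it follows (letting $z'\uparrow1$ when $B(b)=1$) that $(y-\beta(z))z\geq U_1(y)$. Therefore
\[
z\beta(z)\leq yz-U_1(y)\leq\int_0^y(z-Z(x))dx\leq z\beta_\infty(z).
\]

To prove (b), take $\kappa=1-1/k$, fix $y>\gamma$, and let $b^*=b^*(y)$. We claim that values $v>y$ bid strictly above $b^*$. Suppose bidder $i$ with value $v>y$ bids $b<b^*$. Then $b\geq\gamma$ and $B(b)>0$. By Lemma~\ref{lem:twins}, at least $k$ factors of $B$ equal $G_i$ on $[\gamma,\infty)$, so $B(b^*)/B(b)\geq(G_i(b^*)/G_i(b))^k$. Hence
\[
\frac{B_{-i}(b^*)}{B_{-i}(b)}\geq\left(\frac{B(b^*)}{B(b)}\right)^{\kappa}\overset{(i)}{\geq}\frac{y-b}{y-b^*}\overset{(ii)}{>}\frac{v-b}{v-b^*},
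\]
where (i) is the optimality of $b^*$ and (ii) holds because $v>y$. This contradicts the optimality of $b$.

The bid $b^*$ itself has probability zero among these values. For $b^*>\gamma$ this is Lemma~\ref{lem:basic}(c). For $b^*=\gamma$, note that $\Pr\{b_i=\gamma<v_i\}=G_i(\gamma)-F_i(\gamma)$ is the same for $i$ and her duplicates, so it is zero, again by Lemma~\ref{lem:basic}(c). This proves the claim.

It follows that $B(b^*(y))\leq Z(y)$, and \eqref{eq:envelope} gives $U_\kappa(y)\leq\int_0^yZ(x)^\kappa dx$. Now let $y=\inf\{x:Z(x)\geq z\}$. Since $B(\beta(z))\geq z$ and $U_\kappa\geq0$,
\[
(y-\beta(z))z^\kappa\leq U_\kappa(y)\leq\int_0^yZ(x)^\kappa dx .
\]
Rearranging gives $\beta(z)\geq\beta_k(z)$.\qed
\end{proof}

Both bounds are tight for every continuous $Z$. The $k$-bidder benchmark has $k$-duplicates and earns $\Sym_k$, and $\Sym_k\to\Sym_\infty$. Together with Lemma~\ref{lem:sym}, the theorem also shows that with $k$-duplicates, $Z$ alone determines the revenue up to a factor $1-1/k$.

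\subsection{Approximations for regular distributions}
\label{sec:regular}
The key step in \cite{NYK14} compares the probability that a value exceeds a threshold with the probability that a virtual value does. We need such a comparison for regular distributions. We get it from the chord bound on the revenue curve, which is also the basis of the triangular distributions of \citet{AHNPY19}.

Suppose the market has $2$-duplicates. Let $\Gamma_i$ be the CDF of $\phi_i$, and define
\[
D\triangleq\sqrt Z,\qquad \Gamma\triangleq\sqrt{\textstyle\prod_i\Gamma_i},\qquad W(x)\triangleq x+\int_x^\infty(1-\Gamma(t))dt .
\]
Then $W'=\Gamma$ almost everywhere, $W(x)\geq x$, and $W(x)-x\to0$. Our two quantities of interest become
\begin{equation}
\label{eq:forms}
\Sym_2=\int_0^\infty(1-D)^2dx,\qquad \OPT=\int_0^\infty(1-\Gamma^2)dx .
\end{equation}

\begin{lemma}
\label{lem:chord}
If the distributions are regular and the market has $2$-duplicates, then $D(x)\leq x\Gamma(x)/W(x)$ for all $x>0$.
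\end{lemma}
\begin{proof}
First consider one bidder, with revenue curve $R$. Let $q=1-\Gamma_i(x)$ and $s=1-F_i(x)$, and note that $s\geq q$ because $\phi_i\leq v_i$. Define
\[
\pi_i\triangleq\frac1x\int_x^\infty(1-\Gamma_i(t))dt=\frac{R(q)-xq}{x}.
\]
We claim that $F_i(x)\leq\Gamma_i(x)/(1+\pi_i)$. This is trivial if $s=1$. Otherwise, concavity and $R(1)\geq0$ give
\[
xs\geq R(s)\geq\frac{1-s}{1-q}R(q)=\frac{1-s}{1-q}\,x(\pi_i+q),
\]
which rearranges to the claim.

Now choose one representative $t$ of each distinct distribution, and let $a_t\geq1$ be half its multiplicity. Then $D=\prod_tF_t^{a_t}$ and $\Gamma=\prod_t\Gamma_t^{a_t}$. By Bernoulli's inequality, $\prod_t(1+\pi_t)^{a_t}\geq1+\sum_ta_t\pi_t$ and $1-\Gamma\leq\sum_ta_t(1-\Gamma_t)$. Integrating the latter gives $1+\sum_ta_t\pi_t\geq W(x)/x$, and the lemma follows.\qed
\end{proof}

\begin{theorem}
\label{thm:regular}
Let $\theta_0\approx1.1997$ be the positive solution of $\theta_0\tanh\theta_0=1$, and let $c\triangleq\theta_0^2-1\approx0.4392$. If the distributions are regular and the market has $2$-duplicates, then every BNE has $\Rev\geq c\cdot\OPT$. No constant above $2\sqrt3-3\approx0.4641$ is possible.
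\end{theorem}
\begin{proof}
We may assume $W(0)>0$, since otherwise $\OPT=0$. For $0\leq x\leq w$ with $w>0$, define
\[
\rho\triangleq\sqrt{x^2+cw^2},\qquad\theta\triangleq\operatorname{arsinh}\frac{x}{\sqrt c\,w},\qquad K(x,w)\triangleq x(1+c+\theta^2)-2\theta\rho .
\]
Using $\partial_x\theta=1/\rho$ and $\partial_w\theta=-x/(w\rho)$, we get
\[
\partial_xK=\theta^2+c-1,\qquad\partial_wK=\frac{2x-2\theta\rho}{w}.
\]
So along the curve $w=W(x)$, for almost every $x$,
\begin{equation}
\label{eq:square}
\Big(1-\frac{x\Gamma}{W}\Big)^2-c(1-\Gamma^2)+\frac{d}{dx}K(x,W(x))=\Big(\frac{\rho\Gamma}{W}-\theta\Big)^2\geq0 .
\end{equation}
Clearly $K(0,w)=0$. The choice of $c$ gives $\sinh\theta_0=1/\sqrt c$ and $\sqrt{1+c}=\theta_0$, so $K(x,x)=0$ as well. Since $\partial_wK$ is bounded and $W(x)-x\to0$, we have $K(x,W(x))\to0$ as $x\to\infty$. Integrating \eqref{eq:square}, and using Lemma~\ref{lem:chord} and \eqref{eq:forms}, yields $\Sym_2\geq c\cdot\OPT$. Theorem~\ref{thm:sandwich}(b) completes the guarantee.

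For the upper bound we adapt an example of \citet{HR09}. Two bidders have value $1$. Two others have the generalized Pareto distribution $1-F(v)=(1+v/r)^{-a}$ with $a>1$, whose virtual value $v-(r+v)/a$ is affine. Let the first two bid $1$. Let each of the others bid $v$ if $v\leq1$, and bid $\E\{\max(1,v')\mid v'<v\}$ if $v>1$, where $v'\sim F$. Values above $1$ thus play the symmetric equilibrium with reserve price $1$, and the profile is a BNE. As $a\downarrow1$,
\[
\Rev=1+\int_1^\infty(1-F(x))^2dx\to1+\frac{r^2}{1+r}.
\]
For each Pareto bidder, $\E\{(\phi-1)_+\}=\max_p(p-1)(1-F(p))\to r$ and $\Pr\{\phi>1\}\to0$. Hence $\OPT\to1+2r$. At $r=1+\sqrt3$ the limiting ratio is $3/(3+2\sqrt3)=2\sqrt3-3$.\qed
\end{proof}

In the spirit of \citet{BK96}, one can also compare with the optimal revenue before the duplicates arrive.
\begin{corollary}
Add one independent copy of each of $n$ regular bidders. Then every BNE earns at least a $2/e\approx0.736$ fraction of the optimal revenue of the original $n$ bidders. No constant above $3/4$ is possible.
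\end{corollary}
\begin{proof}
The original optimal revenue is $W(0)$, which we may assume is positive. Let $\lambda=W(0)/e$. Use $(1-D)^2\geq1-2\lambda D/x$ for $x<\lambda$, and $(1-D)^2\geq2\lambda(1-D)/x-\lambda^2/x^2$ for $x\geq\lambda$. Since $D/x\leq W'/W$ by Lemma~\ref{lem:chord},
\[
\Sym_2\geq2\lambda\left(\int_\lambda^\infty\Big(\frac1x-\frac{W'}{W}\Big)dx-\int_0^\lambda\frac{W'}{W}dx\right)=2\lambda\ln\frac{W(0)}{\lambda}=\frac2eW(0).
\]
In the example above with $r=1$, the revenue tends to $3/2$ and $W(0)$ tends to $2$.\qed
\end{proof}

\subsection{Approximations for MHR distributions}
\label{sec:mhr}
For MHR distributions we can compete with the surplus, and the exponential distribution is exactly the worst case. The benchmark distribution $Z^{1/k}$ need not be MHR. However, its cumulative hazard rate divided by $y$ is still non-decreasing, and this suffices. For ordinary products this closure property is due to \citet{BEM66}; see also \cite{FJ24}.

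\begin{theorem}
\label{thm:mhr}
Let $h_k\triangleq1+\frac12+\cdots+\frac1k$. If the distributions are MHR and the market has $k$-duplicates, $k\geq2$, then every BNE has $\Rev\geq(1-1/h_k)\,\Sur$. Equality holds for $k$ i.i.d.\ exponential bidders.
\end{theorem}
\begin{proof}
Write $D\triangleq Z^{1/k}=\prod_tF_t^{a_t}$, where $t$ ranges over the distinct distributions and $a_t\geq1$. For $\lambda\geq1$, let $T_\lambda(u)\triangleq1-(1-u)^\lambda$. Convexity of the cumulative hazard rate gives $F_t(\lambda y)\geq T_\lambda(F_t(y))$. We claim that
\begin{equation}
\label{eq:ifra}
D(\lambda y)\geq T_\lambda(D(y)).
\end{equation}
Define $\eta(u)\triangleq\frac{(1-u)\ln(1-u)}{u\ln u}$ on $(0,1)$. It equals $\vartheta(u)/\vartheta(1-u)$ for the increasing function $\vartheta(u)=-\ln(1-u)/u$, so it is increasing. Differentiating in $\lambda$ shows that
\[
\frac{\ln T_\lambda(u)}{\ln u}=\exp\Big(-\int_1^\lambda\eta(T_s(u))\frac{ds}{s}\Big),
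\]
so this ratio is non-increasing in $u$. We may assume $0<D(y)<1$. Since $D(y)\leq F_t(y)$, we get
\[
-\ln T_\lambda(F_t(y))\leq-\ln F_t(y)\cdot\frac{\ln T_\lambda(D(y))}{\ln D(y)} .
\]
Summing with weights $a_t$ proves \eqref{eq:ifra}.

Let $\xi$ be the quantile function of $D$, and let $\xi_0(u)=-\ln(1-u)$ be that of the exponential distribution. By \eqref{eq:ifra}, $\xi/\xi_0$ is non-increasing. With $\alpha=1-1/h_k$,
\[
\Sym_k-\alpha\,\Sur=\int_0^1\xi(u)\,ku^{k-2}\big((k-1)(1-u)-\alpha u\big)du .
\]
The last factor changes sign once, from positive to negative, at some $u_0$. So replacing $\xi$ by $\frac{\xi(u_0)}{\xi_0(u_0)}\xi_0$ can only lower the integral. The new integral is zero, because the two highest of $k$ standard exponential values have means $h_k$ and $h_k-1$. Theorem~\ref{thm:sandwich}(b) gives the guarantee, and the same two means give the case of equality.\qed
\end{proof}

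\section{Counterexamples to the conjectured ceiling}
\label{sec:counter}
We give two constructions. The first refutes the inequality $\Rev\leq\Sym_N$ in the textbook model. The second shows that the factor $N/(N-1)$ in Theorem~\ref{thm:sandwich}(a) has the right order.

\subsection{Counterexample for smooth distributions}
We start from uniform bidders and shift hazard rate from one bidder to another, keeping the distribution of the winning bid fixed. Revenue does not change, but the values that support these bids do. They rise on average, which helps the benchmark. They also spread out, which hurts it near the top of the support. There the second effect is the larger one.

\begin{theorem}
\label{thm:counter}
For every $N\geq2$, there are MHR distributions $F_1,\ldots,F_N$ with smooth positive densities on $[0,1]$, and a BNE, such that $\Rev>\Sym_N$. The distributions can be taken to be ordered by first-order stochastic dominance and arbitrarily close to uniform.
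\end{theorem}
\begin{proof}
Let $\kappa=1-1/N$, and fix $1-\frac{1}{2N^2+N}<u_0<u_1<1$. Let $g$ be smooth and non-increasing, equal to $1$ on $[0,u_0]$ and to $0$ on $[u_1,1]$. Put $w(u)\triangleq ug'(u)/(N-1)\leq0$. For small $|\epsilon|$ and $u\in[0,1]$, define
\[
\nu_\epsilon(u)\triangleq u+\frac uN\cdot\frac{\epsilon w(u)}{1-\epsilon w(u)},\qquad F_\epsilon(\nu_\epsilon(u))\triangleq ue^{\epsilon g(u)} .
\]
The map $\nu_\epsilon$ is an increasing diffeomorphism of $[0,1]$, and it is the identity outside $[u_0,u_1]$. So $F_\epsilon$ is a CDF that depends smoothly on $\epsilon$, and $F_0$ is uniform. It equals $e^\epsilon y$ below $u_0$ and $y$ above $u_1$. The uniform hazard rate has derivative at least $1$, so $F_\epsilon$ is MHR for small $|\epsilon|$. For $\epsilon>0$ we have $\nu_\epsilon(u)\leq u\leq\nu_{-\epsilon}(u)$, and hence $F_\epsilon\geq F_0\geq F_{-\epsilon}$.

Give bidder $1$ the parameter $\epsilon_1=\epsilon>0$, bidder $2$ the parameter $\epsilon_2=-\epsilon$, and everyone else $\epsilon_i=0$. Bidder $i$ has distribution $F_{\epsilon_i}$, and she bids $\kappa u$ when her value is $\nu_{\epsilon_i}(u)$. Then
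\[
B(\kappa u)=u^N,\qquad B_{-i}(\kappa u)=u^{N-1}e^{-\epsilon_ig(u)} .
\]
At $b=\kappa u$, this gives $b+B_{-i}(b)/B_{-i}'(b)=\nu_{\epsilon_i}(u)$. So the payoff $(v-b)B_{-i}(b)$ has derivative $B_{-i}'(b)(v-\nu_{\epsilon_i}(u))$, which changes sign from positive to negative at the prescribed bid. Bids above $\kappa$ are worse than $\kappa$. Hence this is a BNE. As $B$ does not depend on $\epsilon$, its revenue is $\Rev=\int_0^1\Psi_N(y^N)dy$, the revenue of $N$ uniform bidders.

We now expand the benchmark. We have $Z(y)=y^Ne^{\Lambda(y)}$, where
\[
\Lambda(y)\triangleq\ln F_\epsilon(y)+\ln F_{-\epsilon}(y)-2\ln y .
\]
This function vanishes outside $[u_0,u_1]$. It is smooth and even in $\epsilon$, and zero at $\epsilon=0$, so it is uniformly $O(\epsilon^2)$. Let $\chi(y)\triangleq y^N\Psi_N'(y^N)=-(N-1)y^{N-1}(1-y)$, and let $X$ be an antiderivative of $\chi$. Then
\begin{align*}
\Sym_N-\Rev&=\int_{u_0}^{u_1}\chi\Lambda\,dy+O(\epsilon^4)\overset{(i)}{=}-\int_{u_0}^{u_1}X\,d\Lambda+O(\epsilon^4)\\
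&=-\big(J(\epsilon)+J(-\epsilon)-2J(0)\big)+O(\epsilon^4),
\end{align*}
where (i) is integration by parts, and
\[
J(\epsilon)\triangleq\int_{u_0}^{u_1}X\,d\ln F_\epsilon=\int_{u_0}^{u_1}X(\nu_\epsilon(u))\,\frac{1+(N-1)\epsilon w(u)}{u}\,du .
\]
Since $\nu_\epsilon(u)-u=\frac uN(\epsilon w+\epsilon^2w^2)+O(\epsilon^3)$, the coefficient of $\epsilon^2$ in the last integrand is
\[
w^2\Big(\chi(u)+\frac{u\chi'(u)}{2N^2}\Big)=\frac{N-1}{2N^2}\,w^2u^{N-1}\big(1-(2N^2+N)(1-u)\big).
\]
Therefore
\[
\Rev-\Sym_N=\epsilon^2\,\frac{N-1}{N^2}\int_{u_0}^{u_1}w^2u^{N-1}\big(1-(2N^2+N)(1-u)\big)du+O(\epsilon^4).
\]
The integral is positive by the choice of $u_0$, so $\Rev>\Sym_N$ for small $\epsilon>0$.\qed
\end{proof}

\subsection{Size of the gain from asymmetry}
\begin{theorem}
\label{thm:gap}
For every even $N$, there is a market with a BNE such that $\Rev\geq\big(1+\frac{1}{34(N-1)}\big)\Sym_N$. Over all markets with $N$ bidders, the supremum of $\Rev/\Sym_N$ is $1+\Theta(1/N)$.
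\end{theorem}
\begin{proof}
Let $a=1/8$. Give half of the bidders the share $s_i=(1+a)/N$ and the others $s_i=(1-a)/N$. Let $\nu_i\triangleq1/(1-s_i)$, and call its two values $\nu_+>\nu_-$. For small $\delta>0$ and $b\in[0,\delta]$, define
\[
P_i(b)\triangleq\frac{\nu_i-\delta}{\nu_i-b},\qquad B\triangleq\Big(\prod_jP_j\Big)^{1/(N-1)},\qquad G_i\triangleq\frac{B}{P_i}.
\]
Then $\prod_iG_i=B$, $B_{-i}=P_i$, and $G_i(\delta)=1$. Since $\sum_js_j=1$, we have $(\ln B)'=1+O(\delta)$ and $(\ln G_i)'=s_i+O(\delta)>0$. So each $G_i$ is a CDF.

With probability $G_i(0)$, bidder $i$ has value $0$ and bids $0$. Otherwise she has value $\nu_i$ and bids according to $G_i$ on $(0,\delta]$. All bids in $(0,\delta]$ give that value the payoff $\nu_i-\delta$, and no bid gives more. So this is a BNE, and $\Rev=\int_0^\delta(1-B)db=\delta^2/2+O(\delta^3)$.

Next, $\Pr\{v_i=\nu_i\}=s_i\delta+O(\delta^2)$ and $\Psi_N(z)=\frac\kappa2(1-z)^2+O((1-z)^3)$, where $\kappa=1-1/N$. Put $x=a/(N-1)\leq1/8$, so that $\kappa\nu_\pm=1/(1\mp x)$. As $\delta\to0$,
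\[
\frac{\Sym_N}{\Rev}\to\kappa\Big(\nu_-+(\nu_+-\nu_-)\frac{(1+a)^2}{4}\Big)=1-x\,\frac{2(1-x)-(1+a)^2}{2(1-x^2)}\leq1-\frac{31x}{128}.
\]
Since $31x/128>\frac{1}{34(N-1)}$, the first claim holds for small $\delta$.

Adding a bidder with value $0$ changes neither $Z$ nor $\Rev$. It replaces $\Sym_N$ by $\Sym_{N+1}$, which multiplies the limit above by $N^2/(N^2-1)$. This gives the same order of gain for large odd numbers of bidders. The matching upper bound is Theorem~\ref{thm:sandwich}(a).\qed
\end{proof}

\appendix
\section{Proofs of the background results}
\label{app:structure}

\subsection*{Proof of Lemma~\ref{lem:basic}}
(a) The bid $0$ has nonnegative payoff. So, almost surely, nobody makes a bid that exceeds her value and wins with positive probability. The winning bid is at least $\gamma$, hence $Z=0$ on $[0,\gamma)$. Every bid above $\gamma$ wins with positive probability, so values $v_i\leq\gamma$ bid at most $\gamma$.

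A value $v_i>\gamma$ earns a positive payoff from any bid in $(\gamma,v_i)$. So $b_i<v_i$ and $B_{-i}(b_i)>0$. Also $G_i(b_i)>0$ almost surely, which gives $B(b_i)>0$ and $b_i\geq\gamma$. By bidding just above any $b<v_i$, she can approach the payoff $(v_i-b)B_{-i}(b)$, while her actual payoff is at most $(v_i-b_i)B_{-i}(b_i)$. Hence $b_i$ is a maximizer. Taking $b=b_i$ shows, in addition, that her winning probability is exactly $B_{-i}(b_i)$. In other words, she wins all ties at her bid.

(b) Let values $\gamma<v<v'$ of bidder $i$ have maximizers $b$ and $b'$. Adding the two optimality inequalities gives $B_{-i}(b')\geq B_{-i}(b)>0$. If $b'<b$, then $v$ would strictly prefer $b'$. So bids are non-decreasing in values above $\gamma$. By (a), these values place the top $1-F_i(\gamma)$ fraction of the bids. A comonotone pair is distributed as the pair of its quantiles, which proves (b).

(c) Two bidders cannot both win all ties at a bid $b$ that each makes with positive probability and that has $B(b)>0$. This proves the statement about $\gamma$. It also shows that if $G_i$ has an atom at $b>\gamma$, then no other $G_j$ does.

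Suppose such an atom exists, and write $G_i(b)=(1+\delta)G_i(b^-)$ with $\delta>0$. Let $b_0=(\gamma+b)/2$ and $0<\eta<(b-b_0)/2$. If a value $v$ of a bidder $j\neq i$ bids $b'\in(b-\eta,b)$, then
\[
v-b'\geq(v-b_0)B_{-j}(b_0)\geq c_0\triangleq(b-b_0)B(b_0)/2>0 .
\]
Moving from $b'$ to $b$ multiplies $(v-\cdot)B_{-j}(\cdot)$ by at least $(1-\eta/c_0)(1+\delta)$, which exceeds $1$ for small $\eta$. So no $j\neq i$ bids in $(b-\eta,b]$. Then $B_{-i}$ is constant there, and $b$ is not a maximizer for $i$, a contradiction.\qed

\subsection*{Proof of Lemma~\ref{lem:twins}}
Let the bidders be $1$ and $2$, with common distribution $F$, and let $C\triangleq\prod_{j>2}G_j$. By symmetry and right-continuity, it suffices to rule out $G_1(b)>rG_2(b)$ for any $b>\gamma$ and $r>1$.

Suppose this inequality holds. Pick $q\in(rG_2(b),G_1(b))$ for which Lemma~\ref{lem:basic}(b) applies to both bidders. This is possible since $G_2(b)\geq F(\gamma)$. Let $v,b_1,b_2$ be the $q$-quantiles of $F,G_1,G_2$. Then $b_1\leq b<b_2$, and optimality gives
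\begin{align*}
(v-b_1)G_2(b_1)C(b_1)&\geq(v-b_2)G_2(b_2)C(b_2),\\
(v-b_2)G_1(b_2)C(b_2)&\geq(v-b_1)G_1(b_1)C(b_1).
\end{align*}
All factors are positive. Multiplying the two inequalities,
\[
\frac{G_1(b_2)}{G_2(b_2)}\geq\frac{G_1(b_1)}{G_2(b_1)}\geq\frac{q}{G_2(b)}>r .
\]
So $b_2$ satisfies the same inequality as $b$, and $G_2(b_2)\geq q>rG_2(b)$. Repeating the step eventually makes $G_2$ exceed $1$, a contradiction.\qed

\subsection*{Proof of Lemma~\ref{lem:convex}}
Suppose the point at $z$ lies strictly above the chord between $z_1$ and $z_2$, where $B(\gamma)\leq z_1<z<z_2<1$. If $z_1=0$ we can increase it slightly, so assume $z_1>0$. The slope $y$ of the chord exceeds $\beta(z_2)$. Let $f(b)\triangleq(y-b)B(b)$, which is continuous on $[\gamma,\infty)$. Then
\[
f(\beta(z))<f(\beta(z_1))=f(\beta(z_2)),\qquad f(\beta(z_1))>0 .
\]
So there are $\gamma\leq b_1<b_2<y$ with $f(b_1)=f(b_2)>0$ and $f<f(b_1)$ on $(b_1,b_2)$.

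Use the coordinate $\ell=-\ln(y-b)$ on $[b_1,b_2]$. For a function $g$, let $\Delta[g]$ be its interpolant at $b_1,b_2$ that is affine in $\ell$, minus $g$. The operator $\Delta$ is linear, and $\ln B=\ln f+\ell$. Hence
\begin{equation}
\label{eq:deficit}
\sum_j\Delta[\ln G_j]=\Delta[\ln B]=\Delta[\ln f]>0\quad\text{on }(b_1,b_2).
\end{equation}

Suppose a value $v$ of bidder $j$ has a maximizer $b\in(b_1,b_2)$. Comparing with the bid $b_1$, and using $G_j(b)\geq G_j(b_1)$, gives $(v-b)B(b)\geq(v-b_1)B(b_1)$. Together with $f(b)<f(b_1)$, this forces $v>y$. So $\ln(v-b)=\ln(v-y+e^{-\ell})$ is strictly convex in $\ell$, and $\Delta[\ln(v-\cdot)](b)>0$. Since $b$ is at least as good as both $b_1$ and $b_2$, we also have $\Delta[\ln(v-\cdot)+\ln B-\ln G_j](b)\leq0$. Therefore
\begin{equation}
\label{eq:active}
\Delta[\ln G_j](b)>\Delta[\ln B](b).
\end{equation}

By continuity, $\Delta[\ln G_j]\geq0$ at every point of the support of $G_j$ in $[b_1,b_2]$, and it is zero at $b_1$. Across a gap in the support, $\ln G_j$ is constant while its interpolant does not decrease. So $\Delta[\ln G_j]\geq0$ on all of $[b_1,b_2]$, for every $j$.

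Finally, $B(b_2)>B(b_1)$ and $B$ has no atom at $b_2$. So some bidder has a maximizer in $(b_1,b_2)$. At that bid, \eqref{eq:active} and the nonnegativity of the other terms contradict \eqref{eq:deficit}.\qed

\section{Conclusions and open questions}
We asked how asymmetry affects first-price revenue when the distribution of the highest value is fixed. Contrary to Cantillon's conjecture, it can raise revenue. It never raises revenue above the symmetric market with infinitely many bidders. With $k$-duplicates, it never lowers revenue below the symmetric market with $k$ bidders. The floor gives an exact guarantee for MHR distributions and a nearly exact one for regular distributions. Some questions remain.
\begin{itemize}
\item What is the exact constant for regular distributions with $2$-duplicates? Theorem~\ref{thm:regular} places it between $0.439$ and $0.465$.
\item What is the leading constant in the gain $\Theta(1/N)$, and how large can the gain be for MHR distributions?
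\item Do similar symmetric bounds hold for all-pay auctions, or for pay-as-bid auctions of several units?
\end{itemize}

\end{document}
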